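\documentclass[12pt]{article}
\usepackage{geometry,natbib,amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rob}{R^{\mathrm{ob}}}
\newcommand{\Rad}{R^{\mathrm{ad}}}
\newcommand{\plo}{\underline{p}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\qlo}{\underline{q}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Experimentation against a Committed Nature:\\
Oblivious Adversaries Are Strictly Weaker in the $K$-Armed Bandit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

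\begin{document}
\maketitle

\begin{abstract}
A decision maker (DM) experiments with $K$ arms for $T$ rounds while nature
sets the rewards in $[0,1]$. We ask whether her minimax regret against a fixed
arm (the pseudo-regret) is smaller when nature commits to all rewards in
advance than when it reacts to her choices. Under full feedback the two values
coincide, and under bandit feedback both are of order $\sqrt{KT}$. We show that
they nevertheless differ by a constant factor. As $K\to\infty$, uniformly in
$T\ge K^2$, we construct a policy whose regret against an oblivious nature is
at most $(1/\sqrt2+o(1))\sqrt{KT}$. This halves the published bound
$\sqrt{2KT}$, and it is below the $(1-o(1))\sqrt{KT}$ that an adaptive nature
can force. The policy runs a separate cut-off experiment on every arm and
rations the rounds by an ascending price. We also prove an oblivious lower
bound of $(1/2-o(1))\sqrt{KT}$. The exact oblivious constant remains open.
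\end{abstract}

\noindent{\it JEL classification:} C44; C73; D81; D83

\noindent{\it Keywords:} Robust experimentation; Adversarial bandits; Minimax
regret; Oblivious adversary; Cut-off rule

\section{Introduction}\label{sec:intro}

An experimenter who distrusts every statistical model can still plan for the
worst case, but she must first decide what the worst case is allowed to know.
Consider a farmer who compares seed varieties over many seasons. The weather
may be as unfavorable as one likes, yet it does not depend on what was planted
last year. A trader who compares execution strategies is in another position,
because her counterparties see her past orders and respond. One expects that
the farmer can secure a better guarantee than the trader. The standard methods
of worst-case experimentation give them the same one.

We study this comparison in the $K$-armed bandit problem. In each of $T$ rounds
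nature assigns a reward to every arm, and the decision maker (DM) collects and
observes the reward of the one arm she plays. Her regret is the largest
expected shortfall relative to a fixed arm. Nature is \emph{oblivious} if it
commits to all rewards before play begins, and \emph{adaptive} if it may
respond to past choices. When the DM observes the rewards of all arms, the
distinction does not affect the minimax regret \citep[Lemma 4.1]{CL06}. For
bandit feedback, \citet[footnote 4]{GPS16} record as unknown whether an
adaptive nature is any stronger. We answer this question for pseudo-regret with
many arms.

\subsection{Summary of results}

Write $\Rob$ and $\Rad$ for the two minimax regrets. As $K\to\infty$, uniformly
in $T\ge K^2$, we prove
\begin{equation}\label{eq:summary}
\frac12-o(1)\le\frac{\Rob}{\sqrt{KT}}\le\frac1{\sqrt2}+o(1),
\qquad\qquad \frac{\Rad}{\sqrt{KT}}\ge1-o(1).
\end{equation}
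Thus adaptivity raises the minimax regret by a factor of at least
$\sqrt2-o(1)$. The main contribution is the upper bound (theorem
\ref{thm:main}). The two lower bounds are short, and we include them to locate
the oblivious value and to make the comparison self-contained. By the last
inequality in \eqref{eq:summary}, no regret analysis that remains valid against
an adaptive nature can prove theorem \ref{thm:main}.

Our policy treats each arm as the risky arm of a two-armed problem. The DM
reinvests the arm's gains in its sampling probability, adds a small subsidy
$\beta$, and retains the arm for good once this probability reaches a cut-off.
The subsidies cost $K\beta T$ in total. If the rewards are fixed in advance, a
good arm gains on average at most about $1/(8\beta)$ before it is retained. The
best choice of $\beta$ gives $\sqrt{KT/2}$.

The difficulty is that the $K$ experiments compete for the same rounds. A rule
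that rations the rounds makes the conditions faced by an arm depend on that
arm's own sampling luck, and then even an oblivious nature looks adaptive from
the arm's point of view. We remove this dependence with a price that is set by
a small random panel of arms.

\subsection{Related literature and organization of the paper}

Our starting point is \citet{Pou21}, who studies robust experimentation with
one safe and one risky arm as a game in which nature distorts the drift of the
risky arm. There, as in \citet{BH99}, noise is proportional to the square root
of the allocation. This makes the problem linear in the allocation and leads to
a cut-off rule in closed form. Our one-arm example has noise of the same form.
In \citet{Pou21} nature responds to the DM, who filters under that response,
and our adaptive lower bound is similar in this respect. That paper does not
consider regret, many arms, or a nature that commits.

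The adversarial bandit problem is due to \citet{ACFS02}, who prove the lower
bound $\sqrt{KT}/20$ for $T\ge K$. \citet{AB10} show that the pseudo-regret is
$O(\sqrt{KT})$ against both kinds of nature; see also \citet{BC12}. The best
published upper bound on $\Rob$ that we know of is $\sqrt{2KT}$ \citep{LS19},
which \citet{ZL19} attain efficiently up to an additive $48K$.

The two kinds of nature have been separated for other criteria. The closest
result is that of \citet{BCC26}. They show that an adaptive nature can force
\emph{realized} regret of order $\sqrt{KT\log K}$, which an oblivious nature
cannot. In that criterion the comparator is selected after the play, as a
function of the DM's realized choices. It gives no separation when the
comparator is fixed, because both values are then of order $\sqrt{KT}$.
\citet{QW26} separate the two models for simultaneous static and dynamic
regret, and \citet{ADT12} study policy regret.

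Several of our ingredients are classical. Reinvesting rewards in sampling
probabilities is the linear learning scheme of \citet{SN69}, whose penalized
versions are analyzed by \citet{LP08} and \citet{GPS18}. The subsidy resembles
the fixed share of \citet{HW98}, and centering rewards at $1/2$ follows
\citet{ZL19}. The Laplace transform in section \ref{sec:example} is that of the
diffusion of \citet{Fel51}. Setting a price from a random sample, so that the
remaining bidders cannot influence it, comes from random-sampling auctions
\citep{GHKSW06}. The lower bounds use the hidden arm of \citet{ACFS02}, a
Jensen argument in the manner of \citet{BrH79}, and the square-root potential
of \citet{AB10} and \citet{LS19}.

Section \ref{sec:example} explains the mechanism with one risky arm. Section
\ref{sec:model} presents the model and the policy, and section
\ref{sec:analysis} analyzes the policy. Section \ref{sec:value} gives the lower
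bounds and the separation. Section \ref{sec:conclusion} concludes. All proofs
are in appendix \ref{sec:proofs}.

\section{One-arm example}\label{sec:example}

This section is for intuition, and no later proof relies on it. Time is
continuous, the safe arm pays zero, and the risky arm has drift $y_t$. An
allocation $p_t$ to the risky arm earns
$\d Z_t=p_ty_t\,\d t+\frac12\sqrt{p_t}\,\d B_t$, where $B$ is a Brownian
motion. The volatility $1/2$ is the largest standard deviation of a reward in
$[0,1]$. Ignore the constraint $p_t\le1$, and let the DM follow the rule
\begin{equation*}
\d p_t=\eta\,\d Z_t+\eta\beta\,\d t ,
\end{equation*}
with learning rate $\eta$ and subsidy $\beta$. Put $G_t=\int_0^ty_u\,\d u$.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \textbf{Cost of the experiment.} Integration gives
$Z_T\ge-\beta T-p_0/\eta$, whatever nature does.

\item \textbf{Speed of discovery.} Suppose that $y$ is deterministic, and solve
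$\dot\psi=-\eta y\psi+\eta^2\psi^2/8$ backward from a value $\psi_t>0$. By
It\^o's formula,
$\E e^{-\psi_tp_t}=\exp(-\psi_0p_0-\eta\beta\int_0^t\psi_u\,\d u)$. Dividing
the differential equation by $\psi$ and integrating gives
\begin{equation*}
\eta\beta\int_0^t\psi_u\,\d u=\alpha\Big(\eta G_t+\log\frac{\psi_t}{\psi_0}\Big),
\qquad \alpha=8\beta/\eta .
\end{equation*}
When $\alpha\le1$ we have $e^{-v}\le v^{-\alpha}$ for $v>0$, and so
$\E e^{-\psi_tp_t}\le(\psi_tp_0)^{-\alpha}e^{-8\beta G_t}$. For large $\eta$
the first factor is close to one. Hence the gain that the arm accumulates
before $p$ reaches a cut-off has an exponential tail, with mean at most about
$1/(8\beta)$. The shape of the path $y$ plays no role.

\item \textbf{Role of commitment.} The function $\psi$ is computed from the
future of $y$. A nature that observes $p_t$ invalidates this computation, since
it can place the arm's gains at the times when $p_t$ is almost zero.
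\end{enumerate}

The full model adds three difficulties: there is no safe arm, the allocations
must sum to at most one, and rounds are indivisible.

\section{Experimentation model}\label{sec:model}

\subsection{Two kinds of nature}

In round $t=1,\dots,T$ nature selects $x_t\in[0,1]^K$. Without seeing $x_t$,
the DM selects an arm $A_t$, possibly at random. She collects and observes
$r_t=x_{t,A_t}$. She knows $K$ and $T$, and her regret is
\begin{equation}\label{eq:regret}
\max_{1\le i\le K}\ \E\sum_{t=1}^T(x_{t,i}-r_t).
\end{equation}

\begin{definition}
Nature is \emph{oblivious} if $x_1,\dots,x_T$ is a fixed sequence, and
\emph{adaptive} if $x_t$ is a function of $A_1,\dots,A_{t-1}$. The numbers
$\Rob$ and $\Rad$ are the infima over the DM's policies of the supremum of
\eqref{eq:regret} over the respective class.
\end{definition}

Allowing nature to randomize changes neither value, since we can condition on
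its randomization. The following assumption is in force throughout.

\begin{assumption}\label{ass:size}
$K\ge K_0$ and $T\ge K^2$, where $K_0$ is a sufficiently large absolute
constant.
\end{assumption}

Logarithms are natural, and $O(\cdot)$ hides absolute constants.

\subsection{Trials and an ascending price}\label{sub:policy}

Set $\Gamma=\sqrt{KT}$ and $\delta=(\log K)^{-4}$, and define
\begin{gather*}
\eta=\frac1{\delta\Gamma},\qquad \eta_0=\frac{\sqrt\delta}{\Gamma},\qquad
\beta=\frac1{\sqrt8\,\Gamma},\qquad \plo=\delta\beta,\qquad
\pbar=8\eta^2T=\frac8{\delta^2K},\\
\qlo=\frac1K\Big(\frac KT\Big)^{1/4},\qquad \theta=1-6\delta,\qquad
N=\lceil\delta^{-3}\rceil,\qquad k=\lceil\delta^5K\rceil .
\end{gather*}
The DM maintains the following objects.
\begin{itemize}[leftmargin=*]
\item A probability vector $q_t$, the \emph{benchmark}, which replaces the safe
arm. It starts uniform.
\item For each arm $j$, a weight $p_j$ and a status, \emph{on trial} or
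\emph{retained}. Every arm starts on trial with weight $1/(2K)$.
\item A \emph{panel}, which is a uniformly random set of $k$ arms.
\item A counter $n$ of price rises, which starts at zero.
\end{itemize}
Let $c_j=1$ for a retained arm, $c_j=K/k$ for an arm on trial in the panel, and
$c_j=0$ otherwise. The total demand for rounds and its panel estimate are
\begin{equation*}
W=\sum_jp_j,\qquad \hW=\sum_jc_jp_j .
\end{equation*}
Round $t$ has five steps.

\begin{enumerate}[leftmargin=*]
\item \textbf{Cut-off.} Every arm on trial with $p_j\ge\pbar$ is retained
permanently, and its weight is set to $\pbar/2$.

\item \textbf{Price.} While $\hW>\theta$ and $n<N$, perform a \emph{price
rise}: add one to $n$, multiply every weight by $e^{-\delta}$, raise any weight
on trial that fell below $\plo$ back to $\plo$, and draw a new independent
panel.

\item \textbf{Capacity.} If $n=N$ or $W>\theta+\delta$, \emph{shut down}. A
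shutdown with $n<N$ is called an \emph{overflow}.

\item \textbf{Play.} Put $s_j=p_j+\delta q_{t,j}$ and draw one of the following
mutually exclusive types of round:
\begin{itemize}
\item with probability $\delta$, a \emph{benchmark round}, in which
$A_t\sim q_t$;
\item with probability $s_j$, an \emph{own round} of arm $j$, in which $A_t=j$;
\item with probability $\delta c_jp_j$, a \emph{panel round} of arm $j$, in
which $A_t=j$;
\item otherwise an \emph{idle round}, in which $A_t\sim q_t$.
\end{itemize}

\item \textbf{Update.} Let $b_t$ indicate a benchmark round and $e_{t,j}$ an own
round of $j$. The benchmark becomes
\begin{equation}\label{eq:q}
q_{t+1,j}=\frac{q_{t,j}+2/(KT)+\eta_0b_tr_t\one\{A_t=j\}/\delta}
{1+2/T+\eta_0b_tr_t/\delta}.
\end{equation}
A retained arm gets the weight
\begin{equation}\label{eq:retained}
\frac{p_j+2\eta^2+\eta e_{t,j}r_tp_j/s_j}{1+\eta b_tr_t/\delta}.
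\end{equation}
An arm on trial gets the weight $\plo$ if $q_{t,j}<\qlo$, and otherwise
\begin{equation}\label{eq:trial}
\max\Big\{\plo,\ p_j\exp\big(-\eta b_t(r_t-\tfrac12)/\delta\big)
+\frac{\eta e_{t,j}}{s_j}\big(p_j(r_t-\tfrac12)+\beta\big)\Big\}.
\end{equation}
\end{enumerate}

From a shutdown onward, every round is a benchmark round with probability
$\delta$ and is idle otherwise, and only $q_t$ is updated. Before a shutdown we
have $\hW\le\theta$ and $W\le\theta+\delta$ in step 4. The first three types
then have total probability at most $\theta+4\delta=1-2\delta$, so the policy
is well defined.

Rule \eqref{eq:trial} is the discrete form of the example. The term
$\delta q_{t,j}$ in $s_j$ keeps its relative jumps small. These extra samples
cost nothing, since together they amount to playing the benchmark. A price rise
has the same effect on an arm's weight as a loss of $\delta/\eta$. Panel rounds
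are not used for learning. Their purpose is to make each price rise profitable
for the DM even when the panel overestimates the demand.

\section{Analysis of the policy}\label{sec:analysis}

\begin{theorem}\label{thm:main}
Against every oblivious nature, the regret of the policy in section
\ref{sub:policy} is at most
\begin{equation*}
\Big(\frac1{\sqrt2}+O\Big(\frac1{\log K}\Big)\Big)\sqrt{KT}.
\end{equation*}
\end{theorem}

The proof rests on five lemmas. Fix a reward sequence and a comparator arm $i$.
Let $n_t$ be the counter after step 2 of round $t$, with $n_0=0$, and put
\begin{equation*}
d_t=\sum_jq_{t,j}x_{t,j},\qquad y_{t,j}=x_{t,j}-d_t,\qquad
Y_t=\sum_{u\le t}y_{u,i},\qquad G_t=Y_t-\frac\delta\eta\,n_t .
\end{equation*}
Thus $Y_t$ is the comparator's gain over the benchmark, and $G_t$ is this gain
net of the price. The benchmark alone gives a crude guarantee, which we use on
exceptional events.

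\begin{lemma}\label{lem:benchmark}
The process $M_t=\exp(\eta_0Y_t-2t/T)/(Kq_{t+1,i})$ is a supermartingale with
$M_0=1$. Moreover, $(\E[(Y_T^+)^2])^{1/2}=O(\Gamma\log^3K)$. The event
$\cE_1=\{\max_tM_t\le\delta^{-2}\}$ has probability at least $1-\delta^2$, and
on it $\max_tY_t\le\Gamma/\delta$.
\end{lemma}

Relative to the benchmark, the DM earns almost the whole price and pays the
subsidies.

\begin{lemma}\label{lem:budget}
$\displaystyle\E\sum_{t=1}^T(r_t-d_t)\ge(1-7\delta)\frac\delta\eta\,\E n_T
-(1+\delta)^2K\beta T-2\delta\Gamma$.
\end{lemma}

The panel rarely fails to notice excess demand. The bound below does not depend
on $T$, because each panel has to be accurate at only one moment.

\begin{lemma}\label{lem:overflow}
The probability of an overflow is $O(\delta^{-12}/K)$.
\end{lemma}

Let $\tau$ be the round in which arm $i$ is retained, with $\tau=T+1$ if this
never happens. A retained arm cannot gain much more than the price.

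\begin{lemma}\label{lem:retained}
$\E\big[(G_T-G_{\tau-1})^+\one\{\text{no shutdown}\}\big]\le\delta\Gamma\log(1+K)$.
\end{lemma}

It remains to control the gain before retention. This is the step that needs an
oblivious nature. With high probability the comparator never sits on a panel.
The price is then independent of its sampling luck, and we may condition on the
entire future of the price, as in item (ii) of section \ref{sec:example}.

\begin{lemma}\label{lem:trial}
There is an event $\cE\subseteq\cE_1$ of probability $1-O(\delta^2)$, on which
there is no overflow, such that
\begin{equation*}
\E\big[G_{\tau-1}^+\one\{\cE,\ n_T<N\}\big]\le\frac{1+O(1/\log K)}{8\beta}.
\end{equation*}
\end{lemma}

When these estimates are added, the price cancels. What is left is
$K\beta T+1/(8\beta)=\sqrt{KT/2}$ and terms of smaller order.

\section{Value of adaptivity}\label{sec:value}

We first show that the policy is within a factor $\sqrt2+o(1)$ of optimal.
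Nature hides one good arm and widens its advantage as the horizon approaches.

\begin{proposition}\label{prop:oblivious}
$\Rob\ge\big(\frac12-O(K^{-1}\log K)\big)\sqrt{KT}$.
\end{proposition}

An adaptive nature can do more, because it can compute the DM's posterior about
the hidden arm. It gives the larger gaps to the arms that she considers less
likely. It also lowers the expected reward of those arms by just enough to
offset what she learns from playing them.

\begin{proposition}\label{prop:adaptive}
$\Rad\ge\big(1-O(K^{-1/8})\big)\sqrt{KT}$.
\end{proposition}

Dividing this bound by that of theorem \ref{thm:main} gives the separation.

\begin{theorem}\label{thm:separation}
Under assumption \ref{ass:size}, $\Rad/\Rob\ge\sqrt2-O(1/\log K)$. In
particular, an adaptive nature is strictly stronger than an oblivious one for
all sufficiently large $K$ and all $T\ge K^2$.
\end{theorem}

\section{Concluding remarks}\label{sec:conclusion}

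Under bandit feedback it matters whether nature can react, even when the DM is
judged against an arm fixed in advance. Against a committed nature she can let
the sampling probability of an arm fall almost to zero and rise again at random
times, because the rewards cannot be timed against these fluctuations. A price
set by a random panel lets her do this on all arms at once.

Two questions remain open. We do not determine the oblivious constant within
$[1/2,1/\sqrt2]$, nor prove that $\Rob/\sqrt{KT}$ converges. Our policy keeps
paying all subsidies after it has retained a good arm, which suggests room for
improvement. Also, the constant $K_0$ is very large and we have not optimized
it, so our results do not decide the comparison for small $K$.

\appendix
\section{Proofs}\label{sec:proofs}

We use without comment that $1/\delta=\log^4K\le\log^4T$, so that fixed powers
of $1/\delta$ are negligible relative to positive powers of $K$ or $T$. Weights
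on trial never fall below $\plo$. For an arm on trial with $q_{t,j}\ge\qlo$,
\begin{equation}\label{eq:small}
\frac\eta{s_j}\le\frac\eta{\delta\qlo}=\delta^{-2}\Big(\frac KT\Big)^{1/4}
\le\delta^{-2}T^{-1/8}\le\frac{\delta^2}{8\log T}.
\end{equation}
One-round expectations are conditional on the state after step 3, and in them
we often drop the index $t$. The following inequality is used twice.

\begin{lemma}\label{lem:subsidy}
Let $w,\gamma>0$ and $\ell\ge0$. Let $J$ equal $\ell$ with probability $\rho$
and zero otherwise, let $V\ge0$ be integrable, and put $m=\rho\ell/w$. If
$m(2\gamma+\ell)\le\gamma$, then
\begin{equation*}
\E\frac{w(1+V)}{w+\gamma+J}\le1-m+\E V .
\end{equation*}
\end{lemma}

\begin{proof}
The term containing $V$ contributes at most $\E V$. For the rest,
\begin{align*}
\E\frac w{w+\gamma+J}
&=1-\frac\gamma{w+\gamma}-m\,\frac w{w+\gamma}\,\frac w{w+\gamma+\ell}\\
&\le1-\frac\gamma{w+\gamma}-m\Big(1-\frac{2\gamma+\ell}{w+\gamma}\Big)\le1-m .
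\qedhere
\end{align*}
\end{proof}

\subsection{Proof of lemma \ref{lem:benchmark}}

Apply lemma \ref{lem:subsidy} to \eqref{eq:q} with $w=q_{t,i}$,
$\gamma=2/(KT)=2\eta_0^2/\delta$, $\ell=\eta_0x_{t,i}/\delta$ and
$\rho=\delta q_{t,i}$. Then $m=\eta_0x_{t,i}$, and both $m\ell$ and $2m\gamma$
are at most $\gamma/2$. Since $\E V=2/T+\eta_0d_t$,
\begin{equation*}
\E[q_{t,i}/q_{t+1,i}]\le1-\eta_0y_{t,i}+2/T\le\exp(-\eta_0y_{t,i}+2/T).
\end{equation*}
The number $y_{t,i}$ is determined before round $t$, so $M$ is a
supermartingale. The maximal inequality gives $\P(\max_tM_t>z)\le1/z$ for
$z>0$. Finally, $q_{t+1,i}\le1$ implies $\eta_0Y_t\le2+\log K+\log M_t$. The
remaining claims follow because $1/\eta_0=\Gamma\log^2K$. \qed

\subsection{Proof of lemma \ref{lem:budget}}

Put $U=W+\delta\hW=\sum_j(1+\delta c_j)p_j$, frozen at a shutdown. Before a
shutdown, step 4 gives
\begin{equation}\label{eq:reward}
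\E[r_t-d_t]=\sum_j(1+\delta c_j)p_jy_{t,j},
\end{equation}
and afterwards $\E[r_t-d_t]=0$. We follow the changes of $U$ through the steps.

\emph{Step 5.} Let $p'$ be the new weight of an arm with weight $p$, reward $x$
and $y=x-d_t$. For a retained arm, the inequality $1/(1+v)\le1-v+v^2$ for
$v\ge0$ gives
\begin{equation*}
\E p'\le p+\eta py+2\eta^2+p\eta^2/\delta .
\end{equation*}
For an arm on trial we claim that
\begin{equation}\label{eq:drift}
\E p'\le p+\eta py+(1+\delta)\eta\beta+p\eta^2/\delta .
\end{equation}
If $q_{t,j}<\qlo$, then $p'-p=-(p-\plo)\le-\eta(p-\plo)\le\eta py+\eta\plo$,
which suffices. Otherwise let $\tilde p$ be the second entry of the maximum in
\eqref{eq:trial}. From $e^{-v}\le1-v+v^2$ for $|v|\le1$ we get
$\E\tilde p\le p+\eta py+\eta\beta+p\eta^2/\delta$. Also $\tilde p\ge p(1-v)$
with $v=\eta e_{t,j}/(2s_j)+\eta b_t/(2\delta)$, and $v\le1$ by
\eqref{eq:small}. Since $p\ge\plo$, taking the maximum adds at most $\plo v$,
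whose mean is $\eta\delta\beta$. This proves \eqref{eq:drift}.

The sum of $1+\delta c_j$ over the arms on trial is at most $(1+\delta)K$, and
$U\le1$ in step 4. Let $L$ be the number of arms that are ever retained.
Summing over arms and rounds and using \eqref{eq:reward}, the expected total
change of $U$ in step 5 is at most
\begin{equation}\label{eq:five}
\eta\,\E\sum_t(r_t-d_t)+(1+\delta)^2\eta K\beta T+2(1+\delta)\eta^2T\,\E L
+\eta^2T/\delta .
\end{equation}

\emph{Step 1.} Each retention lowers $U$ by at least
$\pbar-(1+\delta)\pbar/2=4(1-\delta)\eta^2T$. This offsets the third term of
\eqref{eq:five}.

\emph{Step 2.} Just before a price rise, $U>W+\delta\theta$. The new demand
satisfies $W'\le e^{-\delta}W+\delta K\plo$. The new panel is uniform, so the
new estimate has conditional mean $W'$. Hence the new value of $U$ has
conditional mean $(1+\delta)W'\le W+2\delta K\plo\le W+\delta^2$. Each rise
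therefore lowers $U$ by at least $\delta(1-7\delta)$ in conditional
expectation.

The initial value of $U$ has mean at most one, and its final value is
nonnegative. Consequently
\begin{equation*}
0\le1+\eta\,\E\sum_t(r_t-d_t)+(1+\delta)^2\eta K\beta T+\eta^2T/\delta
-\delta(1-7\delta)\E n_T .
\end{equation*}
Divide by $\eta$, and use $1/\eta=\delta\Gamma$ and
$\eta T/\delta=\Gamma/(\delta^2K)\le\delta\Gamma$. \qed

\subsection{Proof of lemma \ref{lem:overflow}}

Fix $0\le m<N$, and condition on the history just before the panel for $n=m$ is
drawn. From that point, run a virtual process in which no further price rise
occurs. Stop it at the first round $\sigma$ in which $W>\theta+\delta$ at step
3. Its weights and statuses are driven by benchmark rounds and own rounds only,
and the probabilities of these rounds do not involve the panel. Draw the type
of each round from a uniform variable, allotting these two types first. Then
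the virtual process is independent of the panel, and the actual process agrees
with it while $n=m$.

An overflow with $n=m$ requires $\sigma\le T$ and $\hW\le\theta$ at $\sigma$.
Given the virtual state at $\sigma$, the estimate $\hW$ has mean $W$. The panel
indicators are negatively correlated, and the weights on trial are below
$\pbar$, so its variance is at most $(K/k)\pbar W$. By Chebyshev's inequality,
the conditional probability of $\hW\le\theta$ is at most
\begin{equation*}
\frac{K\pbar}k\,\frac W{(W-\theta)^2}\le\frac{K\pbar}{k\delta^2}
\le\frac8{\delta^9K}.
\end{equation*}
Here we used that $W/(W-\theta)^2$ decreases for $W>\theta$. Summing over the
$N$ values of $m$ proves the lemma. \qed

\subsection{Proof of lemma \ref{lem:retained}}

Apply lemma \ref{lem:subsidy} to \eqref{eq:retained} with $w=p_i$,
$\gamma=2\eta^2$, $\ell=\eta x_{t,i}p_i/s_i\le\eta$ and $\rho=s_i$. Then
$m=\eta x_{t,i}$ and $\E V=\eta d_t$, so $\E[p_i/p_i']\le e^{-\eta y_{t,i}}$. A
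price rise multiplies both $p_i$ and $e^{\eta G}$ by $e^{-\delta}$. It follows
that, from round $\tau$ on,
\begin{equation*}
\frac{\exp(\eta(G_t-G_{\tau-1}))}{p_i\text{ at the end of round }t}\,
\one\{\text{no shutdown by round }t\}
\end{equation*}
is a supermartingale started from $2/\pbar$. Without a shutdown, the final
weight is at most $2$. Therefore
$Z=\exp(\eta(G_T-G_{\tau-1}))\one\{\tau\le T,\text{ no shutdown}\}$ satisfies
$\E Z\le4/\pbar\le K$. The expectation in the lemma is at most
$\eta^{-1}\E\log(1+Z)$, and Jensen's inequality finishes the proof. \qed

\subsection{Proof of lemma \ref{lem:trial}}

\paragraph{Separating arm $i$.}
Draw all $N+1$ panels in advance. Define the \emph{$i$-free process} by running
the policy with two changes. First, arm $i$ is omitted from $W$ and $\hW$, is
never retained, and has no own rounds or panel rounds. Second, there is a
further type of round, called \emph{reserved}, which has probability $2\delta$
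both before and after a shutdown. There is room for it, because the benchmark,
own and panel rounds have total probability at most $1-2\delta$. Let $a_t$
indicate a reserved round, let $n_t^0$ be the counter of this process, and put
$G_t^0=Y_t-\delta n_t^0/\eta$. Let $\cG$ be the $\sigma$-field generated by the
panels and by the whole $i$-free process up to time $T$.

Next we construct a weight for arm $i$. In this proof, $p_t$ denotes its value
at the end of round $t$, with $p_0=1/(2K)$. In each round, apply to it the
price rises of the $i$-free process, and call the result $p$. Put
$s=p+\delta q_{t,i}$. If the round is reserved, use a fresh coin, independent
of $\cG$, to make it an own round of $i$ with probability $s/(2\delta)$ and an
idle round otherwise. Then update by the rule for arms on trial. Stop as soon
as $p_t\ge\pbar$. Until then $s\le\pbar+\delta\le2\delta$, so the coin is well
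defined.

Suppose that arm $i$ is on trial, that it lies outside the panel, and that the
actual policy has not shut down. Then arm $i$ contributes nothing to $\hW$, and
the $i$-free process has not shut down either, since its demand is smaller.
Every type of round has the same probability in our construction as under the
actual policy. We can therefore realize the actual policy on the same space,
with the same benchmark and the same panels, so that it agrees with the
construction until one of these three conditions fails.

\paragraph{The good event.}
Put $\xi_t=x_{t,i}-\frac12$ and
\begin{equation*}
D_t=\frac{a_t\xi_t}{2\delta}-\frac{b_t(r_t-\frac12)}\delta,\qquad
X_t=\sum_{u\le t}D_u-\frac\delta\eta\,n_t^0 .
\end{equation*}
Given the past of the $i$-free process, $D_t$ has mean $y_{t,i}$ and second
moment at most $1/\delta$. By Doob's inequality, the event
\begin{equation*}
\cE_2=\Big\{\max_t|X_t-G_t^0|\le1/\eta\Big\}
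\end{equation*}
fails with probability at most $\eta^2T/\delta=1/(\delta^3K)$. Both $\cE_1$ and
$\cE_2$ belong to $\cG$. Let $\cE$ be the event that $\cE_1$ and $\cE_2$ hold,
that arm $i$ is in no panel, and that the actual policy has no overflow. Arm
$i$ is in some panel with probability at most $(N+1)k/K=O(\delta^2)$. With
lemmas \ref{lem:benchmark} and \ref{lem:overflow}, this gives
$\P(\cE^c)=O(\delta^2)$.

\paragraph{A backward recursion.}
Fix $g\ge0$ and condition on $\cG$. Suppose that $\cE_1\cap\cE_2$ holds and
that $t^*=\min\{t\ge1:G_t^0\ge g\}$ is at most $T$. Set
\begin{equation*}
\alpha=\frac{8(1-\delta)\beta}{(1+3\delta)\eta}\le3\delta,\qquad
\bar\psi=\frac{4\log T}{\plo},\qquad \psi_{t^*}=\frac\delta\pbar,
\end{equation*}
and define, backward in time,
\begin{equation}\label{eq:psi}
h_t=a_t\frac{(1+3\delta)\eta^2\psi_t}{16\delta},\qquad
\psi_{t-1}=\psi_t\exp\Big(\eta(X_t-X_{t-1})-h_t-\frac{\eta^2}{\delta^2}\Big).
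\end{equation}
All these quantities are $\cG$-measurable. Let
\begin{equation*}
F_t=\E\big[e^{-\psi_tp_t}\one\{p_u<\pbar\text{ for all }u<t\}\mid\cG\big].
\end{equation*}
We claim that, whenever $\psi_t\le\bar\psi$ and $q_{t,i}\ge\qlo$,
\begin{equation}\label{eq:step}
F_t\le e^{-\alpha h_t}F_{t-1}+T^{-2}.
\end{equation}
Condition also on the coins before round $t$, and write $\psi=\psi_t$. The
weight after the price rises satisfies
\begin{equation}\label{eq:afterprice}
p\ge e^{-\delta(n_t^0-n_{t-1}^0)}p_{t-1}.
\end{equation}
If $a_t=0$, then $p_t\ge pe^{\eta D_t}$ and $h_t=0$. Hence
$\psi p_t\ge\psi_{t-1}p_{t-1}$, which gives \eqref{eq:step}.

Now let $a_t=1$, and put $J=\eta(p\xi_t+\beta)/s$. Then $p_t\ge p+J$ with
probability $s/(2\delta)$, and $p_t=p$ otherwise. If $\psi p>4\log T$, then
\eqref{eq:small} gives $p_t\ge p/2$, so $e^{-\psi p_t}\le T^{-2}$. If
$\psi p\le4\log T$, then \eqref{eq:small} and $\beta\le p/\delta$ give
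\begin{equation}\label{eq:jump}
|\psi J|\le\eta\psi(p+\beta)/s\le\delta .
\end{equation}
In this case, by $e^{-v}-1\le-v+e^\delta v^2/2$ for $|v|\le\delta$, the
conditional mean of $e^{-\psi p_t}$ is at most
\begin{equation*}
\exp\Big(-\psi p-\frac{\eta\psi}{2\delta}(p\xi_t+\beta)
+\frac{e^\delta\eta^2\psi^2}{4\delta}\,\frac{(p\xi_t+\beta)^2}s\Big).
\end{equation*}
Since $|\xi_t|\le1/2$ and $p\le s$, we have
$(p\xi_t+\beta)^2/s\le p/4+\beta(p+\beta)/s$. By \eqref{eq:jump}, the second of
these terms adds at most $\delta\cdot\eta\psi\beta/(2\delta)$ to the exponent.
Also $(1-\delta)\eta\psi\beta/(2\delta)=\alpha h_t$. The conditional mean is
thus at most
\begin{equation*}
\exp\big(-\psi p(1+z)-\alpha h_t\big),\qquad
z=\eta D_t-w,\qquad w=\frac{e^\delta\eta^2\psi}{16\delta}.
\end{equation*}
Here $|\eta D_t|\le\eta/(4\delta)$, and
$w\le\eta^2\bar\psi/\delta=O(\eta\delta^{-3}\log T)$, so $w\le\delta/2$. Hence
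$|z|\le1/2$ and $z^2\le\eta^2/\delta^2+\delta w$. It follows that
\begin{equation*}
\log(1+z)\ge z-z^2\ge\eta D_t-(1+\delta)w-\eta^2/\delta^2
\ge\eta D_t-h_t-\eta^2/\delta^2 .
\end{equation*}
With \eqref{eq:afterprice}, this yields $\psi p(1+z)\ge\psi_{t-1}p_{t-1}$ and
completes the proof of \eqref{eq:step}.

\paragraph{The exponential tail.}
Let $t_0$ be the largest $t\le t^*$ such that $t=0$, or $\psi_t>\bar\psi$, or
$q_{t,i}<\qlo$. Iterating \eqref{eq:step} gives
$F_{t^*}\le e^{-\alpha H}F_{t_0}+1/T$, where $H=\sum_{t_0<t\le t^*}h_t\ge0$. If
$\psi_{t_0}>\bar\psi$, then $F_{t_0}\le e^{-\bar\psi\plo}=T^{-4}$, and so
$F_{t^*}\le2/T$.

In the other two cases $p_{t_0}$ is a known constant. It equals $1/(2K)$ if
$t_0=0$, and $\plo$ otherwise. Because $\alpha\le1$, we have
$F_{t_0}\le(\psi_{t_0}p_{t_0})^{-\alpha}$. By \eqref{eq:psi} and
$T\eta^2/\delta^2\le1$,
\begin{equation*}
H\ge\eta(X_{t^*}-X_{t_0})-\log(\psi_{t_0}/\psi_{t^*})-1 .
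\end{equation*}
The unknown $\psi_{t_0}$ cancels. As $\eta X_{t^*}\ge\eta g-1$ on $\cE_2$, we
obtain
\begin{equation}\label{eq:cancel}
F_{t^*}\le\exp\Big(-\alpha\big[\eta g-2-\eta X_{t_0}
+\log(\psi_{t^*}p_{t_0})\big]\Big)+\frac1T .
\end{equation}
If $t_0=0$, then $X_{t_0}=0$ and $\psi_{t^*}p_{t_0}=\delta^3/16$. If instead
$q_{t_0,i}<\qlo$, then $\psi_{t^*}p_{t_0}=\delta^2\beta/\pbar\ge1/T$. In this
case $M_{t_0-1}\le\delta^{-2}$ gives
\begin{equation*}
\eta_0Y_{t_0-1}\le2+\log(\delta^{-2}K\qlo)\le2+\log(\delta^{-2}T^{-1/8})
\le-\tfrac1{10}\log T .
\end{equation*}
Since $\eta/\eta_0=\delta^{-3/2}\ge10$, we get
$\eta X_{t_0}\le\eta Y_{t_0}+1\le2-\log T$ on $\cE_2$. In both cases the
bracket in \eqref{eq:cancel} is at least $\eta g-O(\log(1/\delta))$.

Finally, $p_{t^*}<\pbar$ implies $e^{-\psi_{t^*}p_{t^*}}\ge e^{-\delta}$.
Therefore, on $\cE_1\cap\cE_2\cap\{t^*\le T\}$,
\begin{equation}\label{eq:tail}
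\P(p_u<\pbar\text{ for all }u\le t^*\mid\cG)\le e^\delta F_{t^*}
\le\big(1+O(1/\log K)\big)e^{-\alpha\eta g}+\frac6T .
\end{equation}

\paragraph{Integration.}
On $\cE\cap\{n_T<N\}$ the actual policy never shuts down. It agrees with the
construction through round $\tau-1$, so $G_t=G_t^0$ for $t<\tau$. The process
$G$ increases by at most one per round. Hence $G_{\tau-1}>g+1$ implies
$t^*\le\tau-2$, and then $p_u<\pbar$ for all $u\le t^*$. Also
$G_{\tau-1}\le\Gamma/\delta$ on $\cE_1$. Integrating \eqref{eq:tail} over
$0\le g\le\Gamma/\delta$ gives
\begin{equation*}
\E\big[G_{\tau-1}^+\one\{\cE,\ n_T<N\}\big]
\le1+\frac{1+O(1/\log K)}{\alpha\eta}+\frac{6\Gamma}{\delta T}
=\frac{1+O(1/\log K)}{8\beta}.
\end{equation*}
\qed

\subsection{Proof of theorem \ref{thm:main}}

We have
$Y_T-(1-7\delta)\delta n_T/\eta=(1-7\delta)G_T+7\delta Y_T\le G_T^++7\delta Y_T^+$.
By lemmas \ref{lem:budget} and \ref{lem:benchmark},
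\begin{equation*}
\E\sum_t(x_{t,i}-r_t)=\E Y_T-\E\sum_t(r_t-d_t)
\le\E G_T^++K\beta T+O(\Gamma/\log K).
\end{equation*}
We split $\E G_T^+$ over three events, with $\cE$ as in lemma \ref{lem:trial}.
\begin{itemize}[leftmargin=*]
\item On $\cE^c$ we use $G_T^+\le Y_T^+$. By Cauchy--Schwarz and lemma
\ref{lem:benchmark}, the contribution is
$O(\delta\Gamma\log^3K)=O(\Gamma/\log K)$.
\item On $\cE\cap\{n_T=N\}$ we have $G_T\le\Gamma/\delta-N\delta^2\Gamma\le0$.
\item On $\cE\cap\{n_T<N\}$ there is no shutdown, and
$G_T^+\le G_{\tau-1}^++(G_T-G_{\tau-1})^+$. By lemmas \ref{lem:trial} and
\ref{lem:retained}, the contribution is at most $1/(8\beta)+O(\Gamma/\log K)$.
\end{itemize}
Both $K\beta T$ and $1/(8\beta)$ equal $\Gamma/\sqrt8$. Since the reward
sequence and the arm $i$ were arbitrary, the theorem follows. \qed

\subsection{Proof of proposition \ref{prop:oblivious}}

Fix a policy. Put $m_t=T-t+1$, and define $\Delta_t\in(0,\frac12]$ by
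$1-4\Delta_t^2=(1-1/m_t)^{K-1}$. Under $\P_i$ the rewards are independent
Bernoulli variables, with mean $\frac12+\Delta_t$ for arm $i$ and $\frac12$ for
the other arms. Under $\P_0$ all means are $\frac12$. Let $L_{t,j}>0$ be the
likelihood ratio of $\P_j$ to $\P_0$ for the history before round $t$. Exactly
one arm is played in each round, so
\begin{equation*}
\E_0\sum_j\log L_{t,j}=\frac12\sum_{u<t}\log(1-4\Delta_u^2)
=\frac{K-1}2\log\frac{m_t}T .
\end{equation*}
Also $\E_0\log L_{t,A_t}\le\log\E_0\sum_jL_{t,j}=\log K$. The inequality of
arithmetic and geometric means and Jensen's inequality now give
\begin{equation*}
\frac1K\sum_i\P_i(A_t\ne i)=\frac1K\,\E_0\sum_{j\ne A_t}L_{t,j}
\ge\frac{K-1}K\,K^{-1/(K-1)}\sqrt{\frac{m_t}T}.
\end{equation*}
The regret against arm $i$ under $\P_i$ is $\sum_t\Delta_t\P_i(A_t\ne i)$. From
$(1-1/m)^{K-1}\le m/(m+K-1)$ we get
\begin{equation*}
2\Delta_t\sqrt{m_t}\ge\sqrt{K-1}\sqrt{\frac{m_t}{m_t+K}}
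\ge\sqrt{K-1}\Big(1-\frac K{m_t+K}\Big).
\end{equation*}
Averaging over $i$ and summing over $t$, we conclude that
\begin{equation*}
\Rob\ge\frac{K-1}K\,K^{-1/(K-1)}\,\frac{\sqrt{K-1}}{2\sqrt T}
\Big(T-K\log\Big(1+\frac TK\Big)\Big).
\end{equation*}
For $T\ge K^2$ this is $(\frac12-O(K^{-1}\log K))\sqrt{KT}$. \qed

\subsection{Proof of proposition \ref{prop:adaptive}}

Fix a policy, and put $\varepsilon=K^{-1/8}$ and
\begin{equation*}
v_t=\sqrt{(1-3\varepsilon)(T+1-t)+K^{7/4}},\qquad g_t=2(v_t-v_{t+1}).
\end{equation*}
Then $v_{t+1}g_t\le v_t^2-v_{t+1}^2=1-3\varepsilon$, and so $g_t\le K^{-7/8}$.

Nature draws a hidden arm $i$ uniformly. Let $\pi_t$ be the posterior of $i$
given the actions and observed rewards before round $t$, which nature can
compute recursively. Set
\begin{equation*}
\Delta_{t,j}=\frac{g_t}{\sqrt{\pi_{t,j}}}\,
\one\{K^{-3/2}\le\pi_{t,j}\le K^{-1/2}\}\le\varepsilon .
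\end{equation*}
The reward of arm $j$ is Bernoulli, with mean $(1+\Delta_{t,j})/2$ if $j=i$ and
$(1-\Delta_{t,j})/2$ otherwise. Let $Q_t=\sum_j\sqrt{\pi_{t,j}}\le\sqrt K$.

Condition on the DM's past and on $A_t=a$, and drop the index $t$ from $\pi$
and $\Delta$. The arms whose posterior lies outside $[K^{-3/2},K^{-1/2}]$
contribute at most $2K^{1/4}$ to $Q_t$. The expected regret against $i$ in this
round is therefore
\begin{equation}\label{eq:flow}
\frac12\sum_j\pi_j\Delta_j+\Big(\frac12-\pi_a\Big)\Delta_a
\ge\frac{g_t}2\big(Q_t-2K^{1/4}\big)+\Big(\frac12-\pi_a\Big)\Delta_a .
\end{equation}
Let $\mu_j$ be the mean of the observed reward given $i=j$, and let
$\mu=\sum_j\pi_j\mu_j$. All these means are within $\varepsilon/2$ of $1/2$.
Bayes' rule gives
\begin{equation*}
\E\sqrt{\pi_{t+1,j}}
=\sqrt{\pi_j}\Big(\sqrt{\mu_j\mu}+\sqrt{(1-\mu_j)(1-\mu)}\Big)
\ge\sqrt{\pi_j}\Big(1-\frac{(\mu_j-\mu)^2}{2(1-\varepsilon)}\Big).
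\end{equation*}
Here $|\mu_a-\mu|\le\Delta_a$, and $|\mu_j-\mu|=\pi_a\Delta_a$ for $j\ne a$. If
$\Delta_a>0$, then $\pi_a\le\varepsilon^4$, $\pi_a^{3/2}Q_t\le\varepsilon^2$
and $\Delta_a\sqrt{\pi_a}=g_t$. Hence
\begin{align*}
v_{t+1}\E[Q_t-Q_{t+1}]
&\le\frac{v_{t+1}\Delta_a^2\big(\sqrt{\pi_a}+\pi_a^2Q_t\big)}{2(1-\varepsilon)}\\
&\le\frac{(1-3\varepsilon)(1+\varepsilon^2)}{2(1-\varepsilon)}\,\Delta_a
\le\Big(\frac12-\pi_a\Big)\Delta_a .
\end{align*}
If $\Delta_a=0$, both ends of this chain are zero. By \eqref{eq:flow}, the
expected regret in round $t$ is at least $\E[\Psi_t-\Psi_{t+1}]$, where
$\Psi_t=v_t(Q_t-2K^{1/4})$. Summing over $t$, the regret against $i$, averaged
over $i$, is at least
\begin{equation*}
\sqrt{(1-3\varepsilon)T}\,\big(\sqrt K-2K^{1/4}\big)-K^{7/8}\sqrt K
\ge(1-O(\varepsilon))\sqrt{KT},
\end{equation*}
where we used $K^{7/8}\le\varepsilon\sqrt T$. Some fixed value of $i$ attains
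at least the average. For that value, the construction is a randomized adaptive
nature and the comparator is a fixed arm. \qed

\end{document}
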